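\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,algorithm,algorithmic}

\declaretheorem[numberwithin=section]{Theorem}
\declaretheorem[sibling=Theorem]{Lemma}
\declaretheorem[sibling=Theorem]{Proposition}
\declaretheorem[sibling=Theorem,style=definition]{Definition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\drank}{drank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\re}{Re}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Near-Optimal Low Displacement Rank Approximation via Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrices of low displacement rank, such as Toeplitz-like, Hankel-like and Cauchy-like matrices, are a basic compressed format in numerical linear algebra, signal processing and machine learning. We study the problem of finding the nearest such matrix to an arbitrary input. The standard method, which truncates the SVD of the displacement, can miss the optimum by a factor of $\Omega(n)$. We give a deterministic polynomial time algorithm whose Frobenius error is within $1+\eps$ of the best Toeplitz-like matrix of displacement rank $k$, and whose output has displacement rank $O(k\eps^{-1/2}\log(2/\eps)\log n)$. The same output is an $O(\log n)$-approximation in every unitarily invariant norm. The algorithm applies the reweighted SVD of Woodruff and Yasuda to blocks on which both the weights and their entrywise inverse have nearly low rank, and then packs the blocks into one low rank matrix. For fixed $k$ and $\eps$, we also obtain a $(1+\eps)$-approximation with no increase in displacement rank in time $n^{O(\log n)}$, and we show that a $(1+1/n)$-approximation is NP-hard already for $k=1$. The algorithms extend to all pairs of unitary or Hermitian displacement operators with disjoint spectra.
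\end{abstract}

\section{Introduction}

Replacing a dense matrix by a structured one that is cheap to store and to apply is a basic task throughout scientific computing and machine learning. Low rank structure is the most familiar choice, but it cannot express even a convolution. A classical alternative, introduced by Kailath, Kung and Morf \cite{KKM79}, is to fix operators $S\in\C^{n\times n}$ and $T\in\C^{d\times d}$ and to require that $X\in\C^{n\times d}$ have small \emph{displacement rank}
\[
    \drank(X) := \rank(SX-XT).
\]
In the main example, $n=d$, $S$ is the cyclic shift, and $T$ is the cyclic shift with its corner entry negated. Matrices of small displacement rank are then called \emph{Toeplitz-like}. They include Toeplitz matrices, their inverses, and short sums and products of these. A Toeplitz-like matrix with $\drank(X)=k$ is described by $2nk$ numbers and can be applied to a vector in $O(kn\log n)$ time. Other operators give Hankel-like, Toeplitz-plus-Hankel-like, Vandermonde-like and Cauchy-like matrices. These classes support fast linear solvers \cite{GKO95,Pan01} and fast evaluation of matrix functions \cite{KL18}, and they serve as compact layers in neural networks \cite{SSK15,TGD18}.

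To put a given matrix into this format, one must solve the following problem.

\begin{Definition}[Low displacement rank approximation]
Given $A\in\C^{n\times d}$ and $1\le k\le\min(n,d)$, let
\[
    \OPT := \min_{\drank(X)\le k}\norm{A-X}_F .
\]
A matrix $\tilde A$ is a \emph{$\kappa$-approximation of displacement rank $K$} if $\norm{A-\tilde A}_F\le\kappa\cdot\OPT$ and $\drank(\tilde A)\le K$. It is \emph{proper} if $K=k$.
\end{Definition}

For ordinary rank, the analogous problem is solved by the singular value decomposition (SVD). We write $[B]_k$ for the rank $k$ truncated SVD of $B$. The lack of such projection algorithms for richer structured classes is a long-standing obstacle to compressing pretrained models \cite{DCS22}. For displacement rank, the standard substitute is to replace $SA-AT$ by $[SA-AT]_k$ \cite{Pan93,BM01,Pan01,KL18}. For Toeplitz-like matrices this is only a $\Theta(n)$-approximation, and keeping $K$ singular values still loses a factor of $\Omega(n/\sqrt K)$ (Proposition \ref{prop:truncation}). To our knowledge, no efficient algorithm was known to achieve even $\kappa=n^{o(1)}$ with $K=kn^{o(1)}$. In this work, we achieve $\kappa=1+\eps$.

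\subsection{Our results}
\label{sec:results}

We assume that $S$ and $T$ are both unitary or both Hermitian, with eigenvalues $s_i$ and $t_j$ satisfying $g:=\min_{i,j}|s_i-t_j|>0$. The \emph{spread} is $\Phi:=2/g$ in the unitary case. In the Hermitian case it is the diameter of the union of the two spectra divided by $g$. For Toeplitz-like matrices, the $s_i$ and $t_j$ are the $n$th roots of $1$ and $-1$, so $\Phi\le n$. The same holds for Hankel-like matrices, where $T$ is transposed. Our running times are in exact arithmetic, with square roots, eigendecompositions and SVDs taken to be exact polynomial time operations.

We first put the problem in a normal form. A unitary change of basis on each side makes $S$ and $T$ diagonal. Then $SX-XT=D\circ X$, where $D_{ij}:=s_i-t_j$ and $\circ$ is the entrywise product. In the Hermitian case, we map the spectra affinely into $[-1,1]$, so that $g=2/\Phi$, and apply the Cayley transform $x\mapsto(x-\mathrm i)/(x+\mathrm i)$. This replaces $s-t$ by $2\mathrm i(s-t)/((s+\mathrm i)(t+\mathrm i))$. It only rescales the rows and columns of $D$, so it preserves $\drank$, and it does not decrease $|D_{ij}|$. From now on we may thus assume that
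\[
    |s_i|=|t_j|=1,\qquad 2/\Phi\le|D_{ij}|\le2 .
\]
Setting $W_{ij}:=1/D_{ij}$ and $M:=D\circ A$, we get
\[
    \OPT=\min_{\rank(L)\le k}\norm{A-W\circ L}_F=\min_{\rank(L)\le k}\norm{W\circ(M-L)}_F .
\]
This is a weighted low rank approximation problem whose weights form a Cauchy matrix.

Our starting point is the algorithm of Woodruff and Yasuda \cite{WY24} for weights of rank $r$: multiply the data entrywise by the weights, take a rank $rk$ SVD, and divide by the weights. It does not apply directly, for two reasons. Our $W$ has full rank in general, and we need $L$ to have low rank, which their output need not have. Both difficulties disappear on a block where the $s_i$ are well separated from the $t_j$. On such a block, $W$ is within relative error $\eps$ of a matrix of rank $O(\log(2/\eps))$. Moreover, dividing by $W$ is multiplying by the rank $2$ matrix $D$, which at most doubles the rank.

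It remains to combine many blocks without adding up their ranks. If distant blocks share coordinates in a factorization, then they interfere in proportion to their norms, and these norms may be far larger than $\OPT$. We therefore store only \emph{differences} between local SVDs at consecutive scales. We show that these differences have total size $O(\OPT)$, however large $A$ is.

To state the algorithm, split the unit circle at level $\ell$ into $2^\ell$ half-open dyadic arcs $Q$ of length $h_Q=2\pi/2^\ell$, indexed cyclically. Here $0\le\ell\le H$, and $H=O(\log2\Phi)$ is the least integer with $2^H>2\pi\Phi$. Let $Q_0$ be the root, $Q^+$ the parent of $Q$, and $3Q$ the union of $Q$ and its cyclic neighbors. Put $I(Q):=\{i:s_i\in3Q\}$ and $J(Q):=\{j:t_j\in Q\}$. The \emph{near} and \emph{far} rectangles of $Q$ are
\[
    N_Q:=I(Q)\times J(Q),\qquad F_Q:=(I(Q^+)\setminus I(Q))\times J(Q)\quad(Q\ne Q_0).
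\]
Matrices defined on a rectangle are padded with zeros when they are summed. Arcs with $J(Q)=\emptyset$ contribute zero matrices and are skipped by the algorithm.

\begin{algorithm}[ht]
\caption{Low displacement rank approximation}
\label{alg:main}
\textbf{input:} matrix $A$, rank $k$, expansion order $r$, a power of two $q\ge8$, signs $\zeta_Q\in\{\pm1\}$.\\
\textbf{output:} approximate solution $\tilde A$.
\begin{algorithmic}[1]
\STATE For each arc $Q$, let $L_Q:=[M|_{N_Q}]_k$.
\STATE For each $Q\ne Q_0$, let $R_Q:=(W\circ(M-L_{Q^+}))|_{F_Q}$ and $Y_Q:=[R_Q]_{2kr}$.
\STATE For each $Q\ne Q_0$, let $G_Q$ equal $L_Q-L_{Q^+}$ on $N_Q$, equal $D\circ Y_Q$ on $F_Q$, and be zero elsewhere.
\STATE Write $G_Q=U_QV_Q^*$, where $U_Q$ is an orthonormal basis of the column space of $G_Q$, padded with zero columns to width $\rho:=2k+4kr$, and $V_Q:=G_Q^*U_Q$.
\STATE Divide the arcs of each level $\ell\ge1$ into classes $\mathcal K$ according to their index modulo $q$.
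\STATE Return $\tilde A:=W\circ\tilde L$, where
$\tilde L:=L_{Q_0}+\sum_{\mathcal K}\bigl(\sum_{Q\in\mathcal K}\zeta_QU_Q\bigr)\bigl(\sum_{Q\in\mathcal K}\zeta_QV_Q\bigr)^*$.
\end{algorithmic}
\end{algorithm}

\begin{restatable}{Theorem}{ThmMain}
\label{thm:main}
Let $0<\eps<1$. In deterministic time $\poly(n,d,\log2\Phi,1/\eps)$, one can choose $r$, $q$ and the signs and run Algorithm \ref{alg:main}, so that
\[
    \norm{A-\tilde A}_F\le(1+\eps)\OPT,\qquad
    \drank(\tilde A)=O\bigl(k\,\eps^{-1/2}\log(2/\eps)\log2\Phi\bigr).
\]
\end{restatable}

The proof is in Section \ref{sec:alg}. The running time is polynomial for every $k$, and nothing is assumed about $A$. If $A$, $S$ and $T$ are real in the original basis, then taking the real part of $\tilde A$ in that basis does not increase the error and at most doubles the displacement rank.

\subsubsection{Unitarily invariant norms}

When $\tilde A$ is used as an operator, the spectral norm is often the more relevant measure of error. The same algorithm handles it, along with all other unitarily invariant norms at once (Section \ref{sec:norms}).

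\begin{restatable}{Theorem}{ThmNorms}
\label{thm:norms}
For any choice of parameters and signs in Algorithm \ref{alg:main}, and for every unitarily invariant norm,
\[
    \norm{A-\tilde A}\le O(\log2\Phi)\cdot\min_{\drank(X)\le k}\norm{A-X}.
\]
\end{restatable}

With $r=1$ and $q=8$, the displacement rank is $O(k\log2\Phi)$.

\subsubsection{Proper solutions and hardness}

The reweighted SVDs also compress the objective function itself. In Section \ref{sec:proper} we use this to avoid any increase in displacement rank, at the price of quasi-polynomial time.

\begin{restatable}{Theorem}{ThmProper}
\label{thm:proper}
Let $0<\eps<1$. A proper $(1+\eps)$-approximation can be computed deterministically in time
$(2nd\Phi/\eps)^{O(k^2\eps^{-2}\log^2(2/\eps)\log2\Phi)}$.
For Toeplitz-like matrices and fixed $k$ and $\eps$, this is $n^{O(\log n)}$.
\end{restatable}

Finally, Section \ref{sec:lower} shows that displacement rank has no efficient exact analogue of the SVD unless $\mathrm P=\mathrm{NP}$.

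\begin{restatable}{Theorem}{ThmHard}
\label{thm:hard}
For Toeplitz-like matrices, $k=1$ and $A\in\mathbb Q[\mathrm i]^{n\times n}$, it is NP-hard to approximate $\OPT$ within a factor of $1+1/n$.
\end{restatable}

\subsection{Related work}

Weighted low rank approximation is NP-hard when the weights are part of the input \cite{GG11}; in Theorem \ref{thm:hard} they are determined by $n$. The relative error algorithms of \cite{RSW16,BWZ19,WY24} are designed for weights of low rank, and those of \cite{MMW21,BRW21} have additive error proportional to the norm of the data. Liesen and Luce \cite{LL16} study the different problem of fitting the nodes of a Cauchy matrix.

The passage from Toeplitz-like to Cauchy-like matrices is classical \cite{GKO95}. Our partition into far rectangles and the expansion of $W$ on them come from the fast multipole method \cite{GR87}. Such expansions are used to approximate Cauchy-like matrices by hierarchical matrices \cite{MRT05,CGS07,BKW25}. We need the opposite direction, since a hierarchical matrix generally has large displacement rank. Letting distant blocks share coordinates, by coloring or hashing, is familiar from the recovery of hierarchical matrices \cite{LLY11,CKH25} and from masked low rank approximation \cite{MMW21}. Our proper algorithm uses cost-preserving SVD truncation in the manner of \cite{FSS13} and the list trimming idea of \cite{IK75}.

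\section{Approximation algorithms}
\label{sec:alg}

We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$. We begin with the standard fact on which \cite{WY24} is based.

\begin{Lemma}
\label{lem:hadamard}
For matrices $B$ and $L$ of the same size, $\rank(B\circ L)\le\rank(B)\rank(L)$.
\end{Lemma}
\begin{proof}
Write $B$ as a sum of $\rank(B)$ terms $xy^\top$, and note that $(xy^\top)\circ L=\operatorname{diag}(x)L\operatorname{diag}(y)$.
\end{proof}

Next we record the geometry of the rectangles. Let $c_Q$ be the midpoint of the arc $Q$.

\begin{Lemma}
\label{lem:geometry}
The far rectangles partition $[n]\times[d]$. We have $|D_{ij}|\le2h_Q$ on $N_Q$ and $h_Q/2\le|D_{ij}|\le4h_Q$ on $F_Q$. Furthermore, there is a matrix $\tilde W$ that has rank at most $r$ on each far rectangle and satisfies $|\tilde W_{ij}-W_{ij}|\le(\pi/6)^r|W_{ij}|$ for all $i,j$.
\end{Lemma}
\begin{proof}
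The distance between two points of the circle lies between $2/\pi$ times their arc distance and their arc distance. The arc distance from $s_i$ to $t_j$ is at most $2h_Q$ on $N_Q$, and it lies between $h_Q$ and $4h_Q$ on $F_Q$. This gives the bounds on $D$.

At level $H$ we have $2h_Q<2/\Phi$, so $N_Q$ is empty. Along the chain of arcs containing $t_j$, the sets $I(Q)$ therefore decrease from $[n]$ to $\emptyset$. Each $i$ drops out exactly once, which proves the partition claim.

On $F_Q$ we have $|t_j-c_Q|\le h_Q/2$ and $|s_i-c_Q|\ge3h_Q/\pi$. Thus
\begin{equation}
\label{eq:series}
    W_{ij}=\sum_{b\ge0}\frac{(t_j-c_Q)^b}{(s_i-c_Q)^{b+1}}
\end{equation}
is a geometric series whose ratio has modulus at most $\pi/6$. Let $\tilde W_{ij}$ be the sum of its first $r$ terms.
\end{proof}

The next lemma is the reason that our errors are relative. It charges the local SVDs at all scales together to the error of any one global solution.

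\begin{Lemma}
\label{lem:energy}
Let $\rank(L)\le k$ and $E:=A-W\circ L$. Then each of the sums
\[
    \sum_Q\frac{\norm{L|_{N_Q}-L_Q}_F^2}{h_Q^2},\quad
    \sum_{Q\ne Q_0}\norm{(W\circ(L-L_{Q^+}))|_{F_Q}}_F^2,\quad
    \sum_{Q\ne Q_0}\norm{R_Q}_F^2,\quad
    \sum_{Q\ne Q_0}\frac{\norm{G_Q}_F^2}{h_Q^2}
\]
is $O(\norm E_F^2)$.
\end{Lemma}
\begin{proof}
We have $M-L=D\circ E$. Since $L_Q$ is at least as close to $M|_{N_Q}$ as $L|_{N_Q}$ is,
\[
    \norm{L|_{N_Q}-L_Q}_F\le2\norm{(D\circ E)|_{N_Q}}_F .
\]
A pair $(i,j)$ lies in at most one near rectangle per level, and only at levels with $h_Q\ge|D_{ij}|/2$. The first sum is thus at most
\[
    4\sum_{i,j}|E_{ij}|^2\sum_{Q:(i,j)\in N_Q}\frac{|D_{ij}|^2}{h_Q^2}
    \le4\norm E_F^2\Bigl(4+1+\frac14+\cdots\Bigr)=\frac{64}3\norm E_F^2 .
\]
On $F_Q$ we have $|W_{ij}|\le4/h_{Q^+}$, and the far rectangles of two siblings are disjoint subsets of $N_{Q^+}$. So the second sum is at most $16$ times the first. The bound on the third follows from
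\begin{equation}
\label{eq:residual}
    R_Q=E|_{F_Q}+(W\circ(L-L_{Q^+}))|_{F_Q}.
\end{equation}
For the fourth, use $\norm{Y_Q}_F\le\norm{R_Q}_F$ to get
\[
    \norm{G_Q}_F\le\norm{L|_{N_Q}-L_Q}_F+\norm{L|_{N_{Q^+}}-L_{Q^+}}_F+4h_Q\norm{R_Q}_F .\qedhere
\]
\end{proof}

We now split the error of the algorithm into a local part and an interference part.

\begin{Lemma}
\label{lem:decomposition}
We have $\rank(G_Q)\le\rho$ and $\drank(\tilde A)\le k+Hq\rho$. Moreover,
\begin{equation}
\label{eq:decomposition}
    A-\tilde A=\sum_{Q\ne Q_0}(R_Q-Y_Q)-Z,\qquad
    Z:=\sum_{Q'\sim Q}\zeta_{Q'}\zeta_Q\,W\circ(U_{Q'}V_Q^*),
\end{equation}
where $Q'\sim Q$ ranges over ordered pairs of distinct arcs in the same class.
\end{Lemma}
\begin{proof}
The part of $G_Q$ on $N_Q$ has rank at most $2k$. The part on $F_Q$ has rank at most $4kr$ by Lemma \ref{lem:hadamard}, as $\rank(D)\le2$. There are at most $Hq$ classes, so $\drank(\tilde A)=\rank(\tilde L)\le k+Hq\rho$.

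Expanding the products in $\tilde L$ gives $\tilde A=W\circ(L_{Q_0}+\sum_{Q\ne Q_0}G_Q)+Z$. Consider an entry in $F_Q$. There, $L_{Q_0}$ and the terms of the strict ancestors of $Q$ telescope to $L_{Q^+}$, the term of $Q$ is $D\circ Y_Q$, and all other terms vanish. Hence $A-\tilde A+Z=A-W\circ L_{Q^+}-Y_Q=R_Q-Y_Q$ on $F_Q$.
\end{proof}

\ThmMain*
\begin{proof}
Let $L$ be optimal and $E=A-W\circ L$. By Lemma \ref{lem:hadamard}, the matrix $\tilde W\circ(L-L_{Q^+})$ has rank at most $2kr$ on $F_Q$. The optimality of $Y_Q$ and \eqref{eq:residual} give
\[
    \norm{R_Q-Y_Q}_F\le\norm{E|_{F_Q}}_F+(\pi/6)^r\norm{(W\circ(L-L_{Q^+}))|_{F_Q}}_F .
\]
The far rectangles are disjoint, so by Minkowski's inequality and Lemma \ref{lem:energy},
\begin{equation}
\label{eq:local}
    \Bigl\|\sum_{Q\ne Q_0}(R_Q-Y_Q)\Bigr\|_F\le\bigl(1+O((\pi/6)^r)\bigr)\OPT .
\end{equation}

Now let the signs be independent and uniform, so that $\mathbb EZ=0$. The products $\zeta_{Q'}\zeta_Q$ of different unordered pairs are uncorrelated. The two terms of $Z$ belonging to one unordered pair are supported on disjoint sets of columns. Therefore
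\[
    \mathbb E\norm Z_F^2=\sum_{Q'\sim Q}\norm{W\circ(U_{Q'}V_Q^*)}_F^2 .
\]
Suppose the indices of $Q'$ and $Q$ are at cyclic distance $aq$, with $a\ge1$. The matrix $U_{Q'}V_Q^*$ is supported on $I(Q'^+)\times J(Q)$, and the arcs that make up $3Q'^+$ have indices within $3$ of that of $Q'$. On this support, the arc distance from $s_i$ to $t_j$ is thus at least $(aq-4)h_Q\ge aqh_Q/2$, and so $|W_{ij}|\le\pi/(aqh_Q)$. Also $\norm{U_{Q'}V_Q^*}_F\le\norm{V_Q}_F=\norm{G_Q}_F$. Given $Q$ and $a$, there are at most two choices of $Q'$. By Lemma \ref{lem:energy},
\[
    \mathbb E\norm Z_F^2\le\sum_{Q\ne Q_0}\frac{\norm{G_Q}_F^2}{h_Q^2}\sum_{a\ge1}\frac{2\pi^2}{a^2q^2}\lesssim\frac{\OPT^2}{q^2}.
\]
Together with \eqref{eq:decomposition}, \eqref{eq:local} and $\mathbb EZ=0$, this yields
\[
    \mathbb E\norm{A-\tilde A}_F^2\le\bigl(1+O((\pi/6)^r)+O(q^{-2})\bigr)\OPT^2 .
\]
This is at most $(1+\eps)\OPT^2$ for suitable $r=O(\log(2/\eps))$ and $q=O(\eps^{-1/2})$. Lemma \ref{lem:decomposition} then gives the bound on the displacement rank.

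To derandomize, fix the at most $dH$ relevant signs one at a time, without increasing the conditional expectation. At each stage, $A-\tilde A$ is an explicit multilinear polynomial of degree at most $2$ in the remaining signs. The conditional expectation is the sum of the squared Frobenius norms of its coefficients, which we can compute in polynomial time.
\end{proof}

\section{Unitarily invariant norms}
\label{sec:norms}

In this section, $\norm\cdot$ is a Ky Fan norm, that is, the sum of a fixed number of the largest singular values (padded with zeros). It is defined for matrices of all sizes, is monotone in the singular values, and satisfies $\norm{BXB'}\le\norm B_2\norm X\norm{B'}_2$. Ky Fan's dominance theorem states that if $\norm X\le\norm{X'}$ for all Ky Fan norms, then the same holds for all unitarily invariant norms \cite[Theorem IV.2.2]{Bha97}. We need two facts about direct sums.

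\begin{Lemma}
\label{lem:blocks}
Let $(B_\alpha)$ be a family of rectangles in which each row and each column occurs $O(1)$ times, and let $X_\alpha$ be a matrix on $B_\alpha$.
\begin{enumerate}
\item[(a)] We have $\norm{\sum_\alpha X_\alpha}\lesssim\norm{\bigoplus_\alpha X_\alpha}$, and $\norm{\bigoplus_\alpha X|_{B_\alpha}}\lesssim\norm X$ for every $X$.
\item[(b)] Let $K_\alpha(i,j)=\sum_bf_{\alpha b}(i)g_{\alpha b}(j)$ on $B_\alpha$, where $\sum_b\sup_{\alpha,i}|f_{\alpha b}(i)|\sup_{\alpha,j}|g_{\alpha b}(j)|\le\lambda$. Then $\norm{\bigoplus_\alpha K_\alpha\circ X_\alpha}\le\lambda\norm{\bigoplus_\alpha X_\alpha}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\Pi$ and $\Pi'$ be the $0/1$ matrices that list the rows and the columns of all the rectangles. They have spectral norm $O(1)$, and $\sum X_\alpha=\Pi^\top(\bigoplus X_\alpha)\Pi'$. The matrix $\bigoplus X|_{B_\alpha}$ is the block diagonal part of $\Pi X\Pi'^\top$. It is obtained by multiplying the $\alpha$th block row and block column by a common random sign and averaging. This proves (a). In (b), each $b$ contributes $\bigoplus X_\alpha$ multiplied on both sides by diagonal matrices, and we apply the triangle inequality.
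\end{proof}

\ThmNorms*
\begin{proof}
Fix $L$ of rank at most $k$ and let $E=A-W\circ L$. By the dominance theorem, it suffices to show that each level contributes $O(\norm E)$ to \eqref{eq:decomposition} in every Ky Fan norm. Fix a level $\ell$ with arc length $h$. All direct sums below run over the arcs of this level. A row lies in at most $3$ of the sets $I(Q)$ and at most $6$ of the sets $I(Q^+)$, so Lemma \ref{lem:blocks} applies.

\emph{The local part.} Writing $D_{ij}=(s_i-c_Q)-(t_j-c_Q)$, we see that Lemma \ref{lem:blocks}(b) holds for $D$ with $\lambda=4h$, on near and on far rectangles. By \eqref{eq:series}, it holds for $W$ on far rectangles with $\lambda=O(1/h)$. Weyl's inequality gives, for every $b\ge1$,
\[
    \sigma_b(M|_{N_Q}-L_Q)=\sigma_{b+k}(M|_{N_Q})\le\sigma_b((M-L)|_{N_Q}).
\]
Hence
\[
    \Bigl\|\bigoplus(L|_{N_Q}-L_Q)\Bigr\|\le2\Bigl\|\bigoplus(D\circ E)|_{N_Q}\Bigr\|\lesssim h\norm E .
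\]
For $\ell\ge1$, the same bound at level $\ell-1$ and Lemma \ref{lem:blocks}(a) show that $\bigoplus(L-L_{Q^+})|_{N_Q}$ and $\bigoplus(L-L_{Q^+})|_{F_Q}$ have norm $O(h\norm E)$. By \eqref{eq:residual}, $\norm{\bigoplus R_Q}\lesssim\norm E$. The singular values of $Y_Q$ and of $R_Q-Y_Q$ are dominated by those of $R_Q$. It follows that
\begin{equation}
\label{eq:level}
    \Bigl\|\sum_{Q\text{ at level }\ell}(R_Q-Y_Q)\Bigr\|\lesssim\norm E,\qquad
    \Bigl\|\bigoplus V_Q\Bigr\|=\Bigl\|\bigoplus G_Q\Bigr\|\lesssim h\norm E .
\end{equation}

\emph{The interference.} Absorb the signs into $U_Q$ and $V_Q$. If $2^\ell\le q$ there is no interference. Otherwise each class has $\nu=2^\ell/q$ arcs, with equally spaced midpoints. Let $Q'\sim Q$ have indices at cyclic distance $aq$. On $I(Q'^+)\times J(Q)$, put $z=c_{Q'}-c_Q$, $x_i=s_i-c_{Q'}$ and $y_j=t_j-c_Q$. Then $|x_i|\le7h/2$, $|y_j|\le h/2$ and $|z|\ge2aqh/\pi$. In particular $4h/|z|\le\pi/4$, and
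\[
    W_{ij}=\frac1z+\sum_{b\ge1}\frac{(y_j-x_i)^b}{z^{b+1}} .
\]
We bound the contributions of the series and of the term $1/z$ separately.

For the series, group the pairs $(Q',Q)$ by their index difference modulo $2^\ell$. There are at most two groups for each $a$. Within a group, the binomial theorem shows that Lemma \ref{lem:blocks}(b) holds with $\lambda=\sum_{b\ge1}(4h)^b/|z|^{b+1}\lesssim1/(a^2h)$. Also $\norm{\bigoplus U_{Q'}V_Q^*}\le\norm{\bigoplus V_Q}$. By \eqref{eq:level}, the group contributes $O(\norm E/a^2)$, and the sum over all groups is $O(\norm E)$.

The terms $1/z$ add up to $U(K\otimes I_\rho)V^*$. Here $U$ and $V$ are the horizontal concatenations of the $U_Q$ and the $V_Q$, and $K_{Q'Q}$ is $1/(c_{Q'}-c_Q)$ if $Q'\sim Q$ and $0$ otherwise. As in the proof of Lemma \ref{lem:blocks}, $\norm U_2\lesssim1$ and $\norm V\lesssim\norm{\bigoplus V_Q}$. The matrix $K$ has one diagonal block per class. Up to a diagonal unitary factor, each block is the circulant with zero diagonal and other entries $1/(1-\omega^b)$, where $\omega=e^{2\pi\mathrm i/\nu}$. Its eigenvalues are
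\[
    \mu_m=\sum_{b=1}^{\nu-1}\frac{\omega^{-bm}}{1-\omega^b}=\frac{\nu-1}2-m,\qquad0\le m<\nu .
\]
Indeed, pairing $b$ with $\nu-b$ gives $\mu_0=(\nu-1)/2$, and $\mu_m-\mu_{m-1}=\sum_{b=1}^{\nu-1}\omega^{-bm}=-1$. Thus $\norm K_2\le\nu/2\lesssim1/h$, and \eqref{eq:level} gives $\norm{U(K\otimes I_\rho)V^*}\lesssim\norm E$.
\end{proof}

\section{Proper solutions}
\label{sec:proper}

We first replace both the data and the weights by matrices that have low rank on every far rectangle. Let $\eta$ be a sufficiently small constant multiple of $\eps$, let $r$ be least with $(\pi/6)^r\le\eta$, and let $p=\lceil2kr/\eta^2\rceil$. Define
\[
    \hat A|_{F_Q}:=[R_Q]_p+(\tilde W\circ L_{Q^+})|_{F_Q},\qquad
    \gamma:=\sum_{Q\ne Q_0}\norm{R_Q-[R_Q]_p}_F^2 .
\]

\begin{Lemma}
\label{lem:surrogate}
For every $L$ of rank at most $k$, we have $\norm{\hat A-\tilde W\circ L}_F^2+\gamma=(1\pm O(\eta))\norm{A-W\circ L}_F^2$.
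\end{Lemma}
\begin{proof}
Let $E=A-W\circ L$ and $X_Q=(\tilde W\circ(L-L_{Q^+}))|_{F_Q}$. By \eqref{eq:residual} and Lemmas \ref{lem:geometry} and \ref{lem:energy}, we have $\sum\norm{X_Q}_F^2\lesssim\norm E_F^2$ and $\sum\norm{R_Q-X_Q}_F^2=(1\pm O(\eta))\norm E_F^2$. Next,
\[
    \norm{R_Q-X_Q}_F^2=\norm{[R_Q]_p-X_Q}_F^2+\norm{R_Q-[R_Q]_p}_F^2-2\re\langle R_Q-[R_Q]_p,X_Q\rangle .
\]
Summed over $Q$, the first two terms on the right give $\norm{\hat A-\tilde W\circ L}_F^2+\gamma$. Since $\rank(X_Q)\le2kr$ by Lemma \ref{lem:hadamard}, the inner product has modulus at most
\[
    \sigma_{p+1}(R_Q)\sqrt{2kr}\,\norm{X_Q}_F\le\eta\norm{R_Q}_F\norm{X_Q}_F .
\]
These bounds sum to $O(\eta)\norm E_F^2$ by Cauchy--Schwarz and Lemma \ref{lem:energy}.
\end{proof}

Next we parameterize the solution so that the required precision does not depend on $\norm A_F/\OPT$. Let $\tau=\norm{M-[M]_k}_F$. If $\tau=0$, then $A$ itself is optimal. Otherwise, scale $A$ so that $(\Phi+1)\tau=1$, and let $L_\star$ be optimal. Since $1/2\le|W_{ij}|\le\Phi/2$, we have $\tau/2\le\OPT\le\Phi\tau/2$ and $\norm{M-L_\star}_F\le2\,\OPT$. Hence
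\begin{equation}
\label{eq:scale}
    \OPT\ge\frac1{4\Phi},\qquad\norm{L_\star-[M]_k}_F\le1 .
\end{equation}
Let $L_1=U_1\Sigma V_1^*$ be the part of the SVD of $[M]_k$ with singular values at least $2$, and let $k_1\ge0$ be its rank.

\begin{Lemma}
\label{lem:parameters}
There are matrices $P,K$ with $k_1$ columns and $P',K'$ with $k-k_1$ columns, all of spectral norm at most $6$, for which $L_\star$ equals
\begin{equation}
\label{eq:parameters}
    (U_1\Sigma+P)(V_1+K\Sigma^{-1})^*+P'K'^*
    =L_1+\begin{bmatrix}P&U_1+P\Sigma^{-1}&P'\end{bmatrix}\begin{bmatrix}V_1&K&K'\end{bmatrix}^* .
\end{equation}
\end{Lemma}
\begin{proof}
Let $\Delta=L_\star-L_1$. By \eqref{eq:scale}, $\norm\Delta_2\le3$ and $\norm{U_1^*\Delta V_1}_2\le1$. So $B:=U_1^*L_\star V_1=\Sigma+U_1^*\Delta V_1$ is invertible, with $\norm{\Sigma B^{-1}}_2\le2$. Set
\[
    P=\Delta V_1,\qquad K^*=\Sigma B^{-1}U_1^*\Delta(I-V_1V_1^*).
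\]
Then $\norm P_2\le3$, $\norm K_2\le6$, and $(U_1\Sigma+P)(V_1+K\Sigma^{-1})^*=L_\star V_1B^{-1}U_1^*L_\star$. The remainder $L_\star-L_\star V_1B^{-1}U_1^*L_\star$ vanishes on $\ker L_\star$ and on the column space of $V_1$. These spaces intersect trivially because $B$ is invertible, so the remainder has rank at most $k-k_1$. It equals $\Delta-PV_1^*-U_1K^*-P\Sigma^{-1}K^*$, so its spectral norm is at most $21$. Splitting its SVD evenly gives $P'$ and $K'$.
\end{proof}

\ThmProper*
\begin{proof}
Let $\Lambda=2nd\Phi/\eps$, and call a quantity \emph{bounded} if its modulus is at most $\Lambda^{O(1)}$, with an absolute constant in the exponent.

\emph{A labeling problem.} Give row $i$ a label in $\C^k$, namely the $i$th row of $[P\ P']$. Give column $j$ the $j$th row of $[K\ K']$ as its label. We allow labels with entries of modulus at most $7$. By \eqref{eq:parameters}, every labeling defines a matrix $L$ of rank at most $k$, with
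\[
    L_{ij}=(L_1)_{ij}+v_j^*u_i .
\]
Here $u_i$ and $v_j$ are bounded vectors of dimension at most $2k$, determined by the labels of $i$ and $j$ respectively.

Let $A'=\hat A-\tilde W\circ L_1$. On $F_Q$ it equals $[R_Q]_p-\tilde W\circ(L_1-L_{Q^+})$, which has rank at most $p+2kr$. Lemma \ref{lem:energy} applied to $L_1$ gives $\norm{A'}_F\lesssim\norm{W\circ(M-L_1)}_F\lesssim\Phi\sqrt k$. We will minimize
\begin{equation}
\label{eq:pairs}
    \norm{\hat A-\tilde W\circ L}_F^2=\norm{A'}_F^2+\sum_{i,j}\Bigl(\Omega_{ij}|v_j^*u_i|^2-2\re(\Gamma_{ij}v_j^*u_i)\Bigr),
\end{equation}
where $\Omega=\overline{\tilde W}\circ\tilde W$ and $\Gamma=\overline{A'}\circ\tilde W$. Both matrices have bounded entries. By Lemma \ref{lem:hadamard}, their ranks on each far rectangle are at most $r^2$ and $r(p+2kr)$.

The objective \eqref{eq:pairs} has a bounded Lipschitz constant in the labels. By \eqref{eq:scale} and Lemma \ref{lem:parameters}, we may therefore restrict each label to a grid of size $\Lambda^{O(k)}$, while keeping a labeling whose value exceeds that of $L_\star$ by at most $\eta\OPT^2$.

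\emph{Signatures.} Sort the $n+d$ rows and columns together by the angle in $[0,2\pi)$ of their nodes $s_i$ and $t_j$, breaking ties arbitrarily. Consider a prefix $\mathcal P$ of this order, ending at angle $\theta$. Call a pair $(i,j)$ \emph{crossing} if exactly one of its members is in $\mathcal P$. If $F_Q$ contains a crossing pair, then the closure of $3Q^+$ contains the point at angle $0$ or the point at angle $\theta$. This happens for $O(1)$ arcs per level. The two crossing submatrices of $\Omega$ thus have rank $O(Hr^2)$, and those of $\Gamma$ have rank $O(Hrp)$.

The \emph{internal cost} of a labeling of $\mathcal P$ is the sum of the terms of \eqref{eq:pairs} with $i,j\in\mathcal P$. Its \emph{signature} is the vector that lists
\begin{align*}
    &\textstyle\sum_{i\in\mathcal P}\Gamma_{ij}u_i\quad\text{and}\quad\sum_{i\in\mathcal P}\Omega_{ij}u_iu_i^*&&\text{for each column }j\notin\mathcal P,\\
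    &\textstyle\sum_{j\in\mathcal P}\Gamma_{ij}v_j^*\quad\text{and}\quad\sum_{j\in\mathcal P}\Omega_{ij}v_jv_j^*&&\text{for each row }i\notin\mathcal P.
\end{align*}
Signatures have bounded norm. By the rank bounds, all signatures for $\mathcal P$ lie in one subspace of real dimension $m=O(Hk^2r^2+Hkrp)=O(Hk^2r^2/\eta^2)$. For any fixed labels outside $\mathcal P$, the sum of the crossing terms of \eqref{eq:pairs} is a real-linear function of the signature with bounded coefficients.

\emph{The dynamic program.} We maintain a list of labelings of the current prefix, starting from the empty prefix. To advance, extend each list member by every grid label for the next item. Scan the extensions in order of increasing internal cost, and keep one exactly when its signature is at distance more than $\delta$ from those of all extensions already kept. By a volume bound, each list has size at most $(\Lambda^{O(1)}/\delta)^m$.

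For every discarded extension, there is a kept one with no larger internal cost and with a signature within $\delta$. Substituting it in any complete labeling raises \eqref{eq:pairs} by at most $\delta\Lambda^{O(1)}$. By induction, the final list contains a labeling within $(n+d)\delta\Lambda^{O(1)}$ of the best grid labeling. By \eqref{eq:scale}, this loss is at most $\eta\OPT^2$ for a suitable $\delta=\Lambda^{-O(1)}$.

The best labeling in the final list gives a matrix $L$ of rank at most $k$ whose value in \eqref{eq:pairs} exceeds that of $L_\star$ by at most $2\eta\OPT^2$. Lemma \ref{lem:surrogate}, applied to $L$ and $L_\star$, gives $\norm{A-W\circ L}_F^2\le(1+O(\eta))\OPT^2$. We return $W\circ L$. The running time is $\Lambda^{O(m)}$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

In this section we consider Toeplitz-like matrices, so that $s_i=e^{2\pi\mathrm ii/n}$ and $t_j=e^{\pi\mathrm i(2j+1)/n}$ for $0\le i,j<n$. We specify instances through $M$. The standard truncation method returns $W\circ[M]_K$. For $K=k$ it is an $n$-approximation, because $1/2\le|W_{ij}|\le n/2$. This bound is tight up to a constant, and extra rank helps little.

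\begin{Proposition}
\label{prop:truncation}
For $k=1$ and $1\le K<n/2$, there is an instance with $\OPT>0$ and $\norm{A-W\circ[M]_K}_F\ge\frac n{2\pi\sqrt K}\OPT$.
\end{Proposition}
\begin{proof}
Let $M_{00}=1$, let $M_{i,i+\lfloor n/2\rfloor}=2$ for $1\le i\le K$, and let all other entries be zero. The first entry has weight $|W_{00}|\ge n/\pi$, and the other $K$ entries have weights of modulus at most $1$. Truncation discards the first entry and pays at least $n/\pi$. Keeping only that entry costs at most $2\sqrt K$.
\end{proof}

For hardness, we use the large weights to force $L$ to be close to $zz^*$ with $|z_a|=1$ for all $a$, and then apply the usual encoding of three colors by cube roots of unity.

\ThmHard*
\begin{proof}
We reduce from $3$-colorability of a simple graph with edge set $\mathcal E$. Index its vertices and edges together by $0,\dots,N-1$, where we may assume that $N$ is large. For $z\in\C^N$ with all $|z_a|=1$, let
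\[
    \psi(z)=\sum_{e=\{a,b\}\in\mathcal E}|z_a+z_b+z_e|^2=3|\mathcal E|+\sum_{a\ne b}B_{ab}\re(z_a\bar z_b),
\]
where $B$ is a symmetric $0/1$ matrix. Let $\beta=\min\psi$. If the graph is $3$-colorable, then cube roots of unity give $\beta=0$.

Conversely, at a minimizer, $|z_a+z_b|$ is within $\sqrt\beta$ of $1$ on each edge. So $z_a/z_b$ is within $O(\sqrt\beta)$ of a nontrivial cube root of unity. Rotate each component so that one of its vertices has value $1$. Following a spanning tree, every vertex value is then within $O(N\sqrt\beta)$ of a cube root of unity. If $N\sqrt\beta$ is below a small constant, rounding gives a proper coloring. Thus $\beta=\Omega(N^{-2})$ when the graph is not $3$-colorable.

Set $n=N^{18}$ and $\delta=N^{-5}$. Our matrix $M$ is supported on the rows and columns with indices $an/N$, which we rename $a=0,\dots,N-1$. Zeroing the other rows and columns of $L$ increases neither its rank nor its cost, so we work in this submatrix. Its squared weights $w_{ab}=|W_{ab}|^2$ depend only on $a-b$ modulo $N$. They satisfy $w_{aa}\ge n^2/\pi^2$, and $1/4\le w_{ab}\le N^2$ for $a\ne b$. Put $M_{aa}=1$ and $M_{ab}=-\delta B_{ab}/w_{ab}$ for $a\ne b$. The squared error of $L$ is
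\[
    f(L)=\sum_aw_{aa}|L_{aa}-1|^2+\sum_{a\ne b}\Bigl(w_{ab}|L_{ab}|^2+2\delta B_{ab}\re L_{ab}+\frac{\delta^2B_{ab}}{w_{ab}}\Bigr).
\]
In particular $f(zz^*)=f_0+2\delta\psi(z)$, where $f_0$ is an explicit number with $1\le f_0=O(N^4)$. Hence $\OPT^2\le f_0+2\delta\beta=O(N^4)$.

An optimal $L$ therefore has $|L_{ab}|=O(N^2)$ and $|L_{aa}-1|=O(N^2/n)$. Divide each of its columns by its diagonal entry to obtain $L'$. The entries change by $O(N^4/n)$, so
\[
    f(L')\le\OPT^2+O(N^{10}/n)=\OPT^2+O(N^{-8}).
\]
Since $L'$ has rank one and unit diagonal, $L'_{ab}=e^{y_{ab}}z_a\bar z_b$, where $|z_a|=1$ and $y_{ab}=x_a-x_b$ for some real $x$. All row and column sums of $w$ are equal, so $\sum w_{ab}y_{ab}=0$. Using $e^{2y}-1-2y\ge(e^y-1)^2$, we get
\begin{align*}
    f(L')-f(zz^*)&\ge\sum_{a\ne b}\Bigl(w_{ab}(e^{2y_{ab}}-1-2y_{ab})-2\delta|e^{y_{ab}}-1|\Bigr)\\
    &\ge\sum_{a\ne b}\Bigl(\tfrac14(e^{y_{ab}}-1)^2-2\delta|e^{y_{ab}}-1|\Bigr)\ge-4\delta^2N^2 .
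\end{align*}
Thus $\OPT^2\ge f_0+2\delta\beta-O(N^{-8})$.

We conclude that $\OPT^2\le f_0$ if the graph is $3$-colorable, and $\OPT^2\ge f_0+\Omega(N^{-7})$ otherwise. The two thresholds for $\OPT$ differ by a factor of $1+\Omega(N^{-11})$, whereas $1/n=N^{-18}$. Finally, transform $A=W\circ M$ back to the original basis and round its entries to $O(\log n)$ bits, so that $A$ moves by at most $n^{-2}$ in Frobenius norm. This takes polynomial time. It preserves the gap because $\OPT$ is $1$-Lipschitz in $A$.
\end{proof}

\section{Conclusion}

We gave relative error algorithms for approximating an arbitrary matrix by one of low displacement rank. Reweighted SVDs solve the problem on well separated blocks, and differences across scales are small enough to be packed into a single matrix of low rank. For Toeplitz-like matrices and fixed $\eps$, this gives a $(1+\eps)$-approximation in polynomial time with a logarithmic increase in displacement rank, and, for fixed $k$, in quasi-polynomial time with no increase. We do not know whether the proper scheme can be made polynomial, whether the dependence on the spread can be replaced by a dependence on the dimensions, or whether a constant factor is possible in the spectral norm.

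\end{document}
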